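\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Nodal classification and stability of stationary solitons in non-integrable spinor Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the stationary bright solitons of the one-dimensional spin-1 Bose-Einstein condensate at an arbitrary ratio of the spin-exchange and spin-independent couplings, $c_2/c_0$. Up to symmetries, there is at most one ferromagnetic (FM) soliton and one polar soliton. Any other soliton is \emph{mixed}, and is labeled by two integers $j\geq l$, which count the nodal intervals of its spin density and singlet amplitude. Mixed solitons exist if and only if $c_0<0$ and $c_2/c_0>-1$. For $-1/2<c_2/c_0<1$, $c_2\neq 0$, the values taken by $j/l$ are exactly the rational numbers strictly between $1$ and $2$, and every such coprime pair occurs. In the rest of the existence region, apart from three explicitly solvable points, they are the rational numbers in a half-line. The proofs rely on a Levi-Civita transformation and two monotonicity identities, and involve no small parameter. We also prove that the FM soliton is nonlinearly stable whenever it exists, and that the polar soliton is nonlinearly stable if and only if $c_2/c_0<1$.
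\end{abstract}

\maketitle

\section{Introduction}

Bright solitons are formed in elongated Bose-Einstein condensates (BECs) with attractive interactions \cite{bright}. In an optical trap the atomic spin takes part in the dynamics, and a condensate of spin-1 atoms is described by three coupled Gross-Pitaevskii equations \cite{Ho}. Two basic questions about this system are which solitons it supports, and which of them are stable.

Most is known in the integrable case, $c_2=c_0<0$, found by Ieda, Miyakawa and Wadati \cite{Ieda}. For general couplings, Li, Li, Malomed, Mihalache and Liu \cite{Li} listed six species of one-, two-, and three-component solitons with the $\sech$ profile, and examined their stability, mostly by simulations. Later works dealt with the splitting of polar solitons near integrability \cite{Doktorov}, oscillating solitons \cite{Szankowski}, and the existence of ground states \cite{Cao}. Recently, Luo, Wei, Wei and Zhen \cite{Luo} classified the real localized solutions at $c_2=c_0$, allowing for unequal chemical potentials of the components. They pointed out that their construction fails at $c_2\neq c_0$.

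Related results are available for two incoherently coupled nonlinear Schr\"odinger (NLS) equations. Multi-hump solitons of that system were found by numerical and perturbative methods \cite{Haelterman,Yang}. Infinite families were shown to follow from the assumption that a transverse super-homoclinic orbit exists \cite{Bakrani}. Let $b$ be the ratio of the cross- and self-phase-modulation coefficients, and let the two frequencies be equal. Wei and Yao \cite{WeiYao} proved that positive solutions have proportional components if $b>0$. Mandel \cite{Mandel} constructed an even positive solution for $-1/3<b\leq 0$, and excluded two-component solutions for $b<-1$.

Here we consider all complex solitons of the spinor model that have a single chemical potential. We find exactly when the list of Ref.~\cite{Li} is complete, construct infinitely many further species when it is not, and determine which ratios of nodal numbers they can have. We also obtain the exact stability regions of the six species of Ref.~\cite{Li}, which differ in part from those inferred there from simulations.

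The model is introduced in Section II. The classification is stated in Section III, where its nonexistence part is proved. The new solitons are constructed in Section IV. Stability is the subject of Section V, and Section VI concludes the paper.

\section{The model}

In the normalization of Ref.~\cite{Li}, the equations are
\begin{align}
i\partial_t\phi_{\pm1}&=-\partial_x^2\phi_{\pm1}-(\nu+a)(|\phi_{\pm1}|^2+2|\phi_0|^2)\phi_{\pm1}
-(\nu-a)|\phi_{\mp1}|^2\phi_{\pm1}-2a\phi_{\mp1}^*\phi_0^2,\notag\\
i\partial_t\phi_0&=-\partial_x^2\phi_0-2\nu|\phi_0|^2\phi_0-(\nu+a)(|\phi_{+1}|^2+|\phi_{-1}|^2)\phi_0
-2a\phi_{+1}\phi_{-1}\phi_0^*,\label{GP}
\end{align}
with $\nu=-\mathrm{sgn}\,c_0=\pm1$ and $a=-c_2/|c_0|$. In terms of the Cartesian spinor
\[
\psi=2^{-1/2}\bigl(\phi_{+1}+\phi_{-1},\ i(\phi_{+1}-\phi_{-1}),\ 2i\phi_0\bigr)
\]
they take the form
\begin{equation}
i\partial_t\psi=-\partial_x^2\psi-(\nu+a)n\psi+a\Theta\psi^*.\label{cart}
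\end{equation}
Here $n=|\psi|^2$ is the density and $\Theta=\psi\cdot\psi=2(\phi_{+1}\phi_{-1}-\phi_0^2)$ is the singlet amplitude. The spin density $\mathbf F=-i\psi^*\times\psi$ satisfies $|\mathbf F|^2+|\Theta|^2=n^2$ and $F_3=|\phi_{+1}|^2-|\phi_{-1}|^2$.

By \emph{symmetries} we mean translations, constant phase shifts, and real rotations of $\psi$. The Cauchy problem is globally well posed in $H^1$, by the standard theory of subcritical NLS equations \cite{Cazenave}. It conserves
\begin{equation}
N=\int n\,dx,\quad \mathbf M=\int\mathbf F\,dx,\quad
H=\int\Bigl[|\partial_x\psi|^2-\tfrac12\bigl(\nu n^2+a|\mathbf F|^2\bigr)\Bigr]dx .
\end{equation}

A \emph{soliton} will mean a solution $\psi=e^{-i\mu t}\Psi(x)$ with $0\neq\Psi\in H^1(\mathbb R;\mathbb C^3)$. The profile is smooth, $\Psi$ and $\Psi'$ vanish at infinity, and there is the first integral
\begin{equation}
|\Psi'|^2+\mu n+\tfrac12(\nu n^2+a|\mathbf F|^2)=0.\label{first}
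\end{equation}
Multiplying the stationary equation by $\Psi^*$, integrating, and using Eq.~(\ref{first}), we obtain
\begin{equation}
-\mu N=3\int|\Psi'|^2dx,\qquad H=\mu N/3.\label{virial}
\end{equation}
Hence $\mu<0$, and we rescale to $\mu=-1$ from now on.

\section{Ferromagnetic, polar, and mixed solitons}

\subsection{The classification}

It is shown below that every soliton can be brought by a symmetry to the form $(\phi_{+1},\phi_0,\phi_{-1})=e^{it}(u,0,v)$, with real $u$ and $v$. If $\Theta\equiv0$ or $\mathbf F\equiv0$, it is equivalent, respectively, to the ferromagnetic (FM) or the polar soliton,
\begin{align}
&u=\sqrt{2/(\nu+a)}\,\sech x,\quad v=0 &&(\nu+a>0),\label{FM}\\
&u=v=\sech x &&(\nu=1).\label{polar}
\end{align}
All six species of Ref.~\cite{Li} belong to these two classes. The four polar species that do not depend on $a$ have $|\Theta|=n$, so they are rotations of (\ref{polar}), up to a phase. The three-component species that depends on $a$, which is called polar there, has $\phi_0^2=\phi_{+1}\phi_{-1}$, so it is a rotation of (\ref{FM}).

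We call any other soliton \emph{mixed}. For a mixed soliton, $\mathbf F(x)$ and $\Theta(x)$ turn out to have finite numbers of zeros, $Z_F$ and $Z_\Theta$, which are invariant under the symmetries. We define its \emph{type} $(j,l)$ and \emph{nodal ratio} $\rho$ by
\[
j=1+\max(Z_F,Z_\Theta),\qquad l=1+\min(Z_F,Z_\Theta),\qquad\rho=j/l .
\]
For $\nu=1$ and $a>-1$ we set
\begin{equation}
D=a\quad(a\geq0),\qquad D=-\frac{a}{1+a}\quad(-1<a<0),\label{D}
\end{equation}
and let $K$ be the smallest positive integer with $K(K+1)>2+4D$. The main result consists of four statements.

\begin{enumerate}
\item[(i)] If $\nu=-1$, or if $\nu=1$ and $a\leq-1$, there are no mixed solitons.

\item[(ii)] If $\nu=1$ and $a=0$, $1$ or $-1/2$, the mixed solitons are, up to symmetries,
\begin{align*}
a=0:&\quad (u,v)=\sqrt2\,(\cos\vartheta,\sin\vartheta)\sech x,&&0<\vartheta<\pi/4,\\
a=1:&\quad u=\sech(x-d),\quad v=\sech(x+d),&&d>0,\\
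a=-1/2:&\quad u\pm v=2\sech(x\mp d),&&d>0.
\end{align*}

\item[(iii)] Let $\nu=1$, $-1/2<a<1$ and $a\neq0$, i.e., $0<D<1$. The set of nodal ratios of mixed solitons is \emph{exactly} the set of rational numbers in the open interval $(1,2)$. Every coprime pair with $l<j<2l$ is the type of a soliton.

\item[(iv)] Let $\nu=1$ and either $a>1$ or $-1<a<-1/2$, i.e., $D>1$. Every mixed soliton has $\rho>2$. There is a threshold $\rho_*$, with
\begin{equation}
\max\bigl(2,\ \sqrt D/5-1\bigr)\leq\rho_*\leq K,\label{rhostar}
\end{equation}
such that all rational $\rho>\rho_*$ occur and no $\rho<\rho_*$ occurs. Every coprime pair with $j\geq Kl$ is the type of a soliton.
\end{enumerate}

In addition, $Z_F>Z_\Theta$ for $a>0$, and $Z_F<Z_\Theta$ for $a<0$. Both bounds in (\ref{rhostar}) grow as $\sqrt D$. After the reduction to two fields, statement (i) is essentially Mandel's nonexistence theorem \cite{Mandel}, supplemented by the borderline case $a=-1$, and statement (ii) is elementary. The substance is in (iii) and (iv).

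\subsection{Reduction to two real fields}

Write $\Psi=\mathbf P+i\mathbf Q$ with real vectors $\mathbf P$ and $\mathbf Q$. By Eq.~(\ref{cart}), the mass and spin currents of a soliton do not depend on $x$. They vanish at infinity, so
\begin{equation}
\mathbf P\cdot\mathbf Q'-\mathbf Q\cdot\mathbf P'=0,\qquad
\mathbf P\times\mathbf P'+\mathbf Q\times\mathbf Q'=0.\label{currents}
\end{equation}
Suppose that $\Theta(x_0)\neq0$. A phase shift makes $\Theta(x_0)$ positive. A rotation then gives $\mathbf P=b_1\mathbf e_1$ and $\mathbf Q=b_2\mathbf e_2$ at $x_0$, with $b_1>b_2\geq0$. At that point Eqs.~(\ref{currents}) read
\[
b_1Q_1'=b_2P_2',\qquad b_1P_2'=b_2Q_1',\qquad P_3'=0,\qquad b_2Q_3'=0 .
\]
Thus $Q_1'=P_2'=P_3'=0$. Also $Q_3'=0$, after a rotation about $\mathbf e_1$ if $b_2=0$. Hence $\Psi(x_0)$ and $\Psi'(x_0)$ lie in the real plane spanned by $\mathbf e_1$ and $i\mathbf e_2$. The nonlinearity maps this plane to itself, so $\Psi$ stays in it.

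If $\Theta\equiv0$, the components of $\Psi$ are decaying solutions of the same real linear Schr\"odinger equation. Then $\Psi=f(x)\mathbf e$ with real $f$ and $\mathbf e\cdot\mathbf e=0$, and a rotation places $\mathbf e$ in the same plane.

This plane consists of the fields $(u,0,v)$ with real $u$ and $v$. They obey
\begin{equation}
u''=u-[(\nu+a)u^2+(\nu-a)v^2]u,\qquad v''=v-[(\nu+a)v^2+(\nu-a)u^2]v,\label{uv}
\end{equation}
and have $\mathbf F=(u^2-v^2)\mathbf e_3$ and $\Theta=2uv$. The density never vanishes, since $\Psi=0$ would imply $\Psi'=0$ by Eq.~(\ref{first}). Therefore $\Theta\equiv0$ forces $u\equiv0$ or $v\equiv0$, and $\mathbf F\equiv0$ forces $u\equiv\pm v$. Solving the resulting scalar equation gives (\ref{FM}) and (\ref{polar}).

For $\nu=a=1$ Eqs.~(\ref{uv}) are uncoupled, and for $\nu=1$, $a=-1/2$ they uncouple in the variables $u\pm v$. This gives the last two lines of (ii).

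\subsection{The Levi-Civita transformation}

We now apply the transformation that Levi-Civita used to regularize the Kepler problem \cite{LC}, but in the opposite direction. Set
\begin{equation}
w=u+iv,\qquad z=w^2=m+ip,\qquad r=|z|=n,\qquad s=\int_{-\infty}^xn\,dx .
\end{equation}
Thus $m=F_3$, $p=\Theta$, and the new ``time'' $s\in(0,N)$ is the norm to the left of $x$. A dot will denote $d/ds$. With $W(z)=\nu r+am^2/r$, Eqs.~(\ref{uv}) and (\ref{first}) become
\[
w''=w-(\partial_u+i\partial_v)(nW/4),\qquad|w'|^2=n-nW/2 .
\]
Writing $\nabla=\partial_m+i\partial_p$, we have
\[
\dot z=\frac{2w'}{w^*},\qquad
\ddot z=\frac{2(w^*w''-|w'|^2)}{n\,w^{*2}},\qquad
w^*(\partial_u+i\partial_v)\frac{nW}{4}=\frac n2\bigl(W+w^{*2}\nabla W\bigr).
\]
It follows that
\begin{equation}
\ddot z=-\nabla W,\qquad\tfrac12|\dot z|^2+W=2.\label{newton}
\end{equation}
The force is bounded, because $W$ is homogeneous of degree one. A soliton therefore gives a \emph{loop}: a $C^1$ solution of Eqs.~(\ref{newton}) that leaves the origin at $s=0$ with speed $2$, and first returns to it at $s=N$.

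Conversely, on any loop $r$ vanishes linearly at both ends, so $x=\int ds/r$ runs over the whole line. Reversing the calculation shows that a continuous branch of $w=\sqrt z$ solves Eqs.~(\ref{uv}). It belongs to $H^1$, since $\int n\,dx$ is the duration of the loop and $|w'|^2\leq Cn$. Mixed solitons correspond to the loops that do not lie on a coordinate axis.

In components, the equations of motion are
\[
\ddot m=-\Bigl(\nu+a+\frac{ap^2}{r^2}\Bigr)\frac mr,\qquad
\ddot p=-\Bigl(\nu-\frac{am^2}{r^2}\Bigr)\frac pr .
\]
If $\nu=-1$ and $a\geq0$, then $p\ddot p\geq0$. The function $p^2$ is convex and vanishes at both ends of the loop, so $p\equiv0$. If $a<0$ and $\nu+a\leq0$, the same argument gives $m\equiv0$. This proves (i). For $a=0$ the force is central, so a loop lies on a ray, which completes (ii).

In the rest of this section and in Section IV we take $\nu=1$, $a>-1$, $a\neq0$. For $a>0$ we put $(X,Y)=(m,p)$. For $a<0$ we put $(X,Y)=(1+a)(p,m)$ and multiply $s$ by $1+a$. In both cases $z=(X,Y)$ and $r=|z|$ satisfy Eqs.~(\ref{newton}) with $W=r+DX^2/r$, where $D$ is given by Eq.~(\ref{D}). In particular $r\leq2$, and
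\begin{equation}
\ddot X+k_1X=0,\quad k_1=\frac{1+D+DY^2/r^2}{r};\qquad
\ddot Y+k_2Y=0,\quad k_2=\frac{1-DX^2/r^2}{r}.\label{XY}
\end{equation}

\subsection{Passage through the origin}

By a \emph{trajectory} we mean a $C^1$ curve $z(s)$, $s\in\mathbb R$, which has energy $2$ and solves Eqs.~(\ref{XY}) wherever $z\neq0$. Its passages through the origin are isolated, since the speed there is $2$.

For every unit vector $e$ there is exactly one trajectory with $z(0)=0$ and $\dot z(0)=2e$. Indeed, for $s>0$ the substitution $z=s\zeta(s)$ and the homogeneity of $W$ give
\[
\zeta(s)=2e-\int_0^s(1-s'/s)\,\nabla W(\zeta(s'))\,ds' .
\]
Since $\nabla W$ is smooth near $2e$, this is a contraction on an interval whose length does not depend on $e$. The same applies for $s<0$ and at every other passage through the origin.

Let $z_\alpha$ be the trajectory with $e=(\cos\alpha,\sin\alpha)$. In view of the reflections $X\to-X$ and $Y\to-Y$, it suffices to take $0\leq\alpha\leq\pi/2$. Uniqueness has three consequences.

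First, $z_\alpha$ depends continuously on $\alpha$, in the $C^1$ norm on bounded intervals. Indeed, the accelerations are uniformly bounded, so the Arzel\`a-Ascoli theorem applies, and any $C^1$ limit of trajectories is a trajectory.

Second, for $0<\alpha<\pi/2$ all zeros of $X$ and $Y$ are simple, including those at the origin. At a double zero the Cauchy data would be invariant under a reflection, and the whole trajectory would lie on an axis. In particular, $Z_F$ and $Z_\Theta$ are finite.

Third, if $z(s_0)=0$, then
\begin{equation}
z(s_0+s)=-z(s_0-s),\label{reverse}
\end{equation}
because both sides are trajectories with the same data at $s=0$.

\subsection{Restrictions on the nodal numbers}

Consider the two quantities
\begin{equation}
J=Y\dot X-X\dot Y,\qquad I=J\dot Y+DXY^2/r .\label{JI}
\end{equation}
They are continuous and vanish at the origin. Using $k_1-k_2=2D/r$ and $d(X/r)/ds=YJ/r^3$, we find
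\begin{equation}
\dot J=-2D\,\frac Yr\,X,\qquad\dot I=(D-1)\,\frac Yr\,J.\label{chain}
\end{equation}
Thus $J$ is the additional integral of the solvable case $D=0$, and $I$ is that of the solvable case $D=1$. For other $D$, Eqs.~(\ref{chain}) serve as monotonicity formulas.

Take the loop of a mixed soliton. We call an interval between consecutive zeros of $Y$ an \emph{arc}. By reflection we may assume $Y>0$ inside a given arc. At its two ends,
\begin{equation}
J=-X\dot Y,\qquad I=-X\dot Y^2,\label{ends}
\end{equation}
with $\dot Y>0$ at the left end and $\dot Y<0$ at the right end.

\emph{Every open arc contains a zero of $X$.} Otherwise we may take $X>0$ there, and $J$ strictly decreases. But Eq.~(\ref{ends}) gives $J\leq0$ at the left end and $J\geq0$ at the right end, a contradiction. Hence $X$ has more interior zeros on the loop than $Y$, which is the stated inequality between $Z_F$ and $Z_\Theta$. So $X$ has $j-1$ interior zeros, there are $l$ arcs, and $j>l$.

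\emph{If $D<1$, then $j<2l$.} We claim that $J$ vanishes at most once on a closed arc. It is piecewise strictly monotone, so it has finitely many zeros. Let $s_1<s_2$ be consecutive ones, with $J>0$ between them (reverse the sign of $X$ if needed). The first equation (\ref{chain}) requires $X(s_1)\leq0\leq X(s_2)$. Then $I(s_1)\leq0\leq I(s_2)$, by Eq.~(\ref{JI}). However, $I$ strictly decreases on $(s_1,s_2)$ by the second equation (\ref{chain}). This proves the claim.

Since $d(X/Y)/ds=J/Y^2$, any two zeros of $X$ in an open arc are separated by a zero of $J$. So an open arc contains at most two zeros of $X$. The first and the last arcs contain at most one, because $J$ already vanishes at the origin. For the same reason $l=1$ is impossible. Summing, $j-1\leq2l-2$.

\emph{If $D>1$, then $j>2l$.} Suppose that an open arc contains only one zero of $X$, with $X>0$ before it and $X<0$ after it. Then $J$ first decreases and then increases, and $J\leq0$ at both ends. Thus $J<0$ inside, and $I$ strictly decreases. But Eq.~(\ref{ends}) gives $I\leq0$ at the left end and $I\geq0$ at the right end. Therefore each open arc contains at least two zeros of $X$, and $j-1\geq2l$.

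It remains to obtain the second lower bound in (\ref{rhostar}), for which we may assume $D\geq2$. We show that every open arc contains at least $\sqrt D/5-1$ zeros of $X$. Since $k_1\geq(1+D)/2$, Sturm's comparison theorem gives
\begin{equation}
\text{distance between consecutive zeros of }X\ \leq\ \pi\sqrt{2/(1+D)}.\label{spacing}
\end{equation}
This bound, which holds for all $D>0$, settles the case of an arc of length $\Delta\geq1$.

If $\Delta<1$, the inequality $\ddot Y\geq-1$ gives $Y\leq1/8$ and $|\dot Y|\leq1$. Put $h=(D-1)^{-1/2}\leq1$, so that $k_2>0$ exactly where $|X|<hY$. On this set $W\leq2r\leq\sqrt2/4$, and the energy relation gives $|\dot X|\geq3/2$. Hence
\[
\Bigl|\frac d{ds}\frac XY\Bigr|\geq\frac1{2Y}\geq\frac{k_2}2 .
\]
No component of the set reaches an end of the arc, where $\int ds/Y$ diverges. On each component $X/Y$ thus runs monotonically between $-h$ and $h$. The component contains a zero of $X$, and contributes at most $4h$ to $\int\max(k_2,0)\,ds$. By the mean value theorem, $\dot Y$ drops by at least $4\max Y/\Delta$ along the arc, so this integral is at least $4/\Delta>4$ (Lyapunov's inequality). There are therefore more than $1/h=\sqrt{D-1}$ components, which is enough.

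\section{Construction of the mixed solitons}

\subsection{The shooting problem}

For $0<\alpha<\pi/2$, let $\sigma_j(\alpha)$ be the $j$th positive zero of $X$ on the trajectory $z_\alpha$. Let $\tau_l(\alpha)$ be the $l$th positive zero of $Y$, or $+\infty$ if there is none. By (\ref{spacing}), $\sigma_j$ is finite. Since the zeros are simple, $\sigma_j$ and $\tau_l$ are continuous functions of $\alpha$ with values in $(0,+\infty]$.

Suppose that $\sigma_j(\alpha)=\tau_l(\alpha)$. Then $z_\alpha$ returns to the origin. Its first return, at some $s_0$, defines a mixed soliton of a type $(j',l')$. By Eq.~(\ref{reverse}), the later motion consists of reflected copies of this loop, and all returns occur at
\begin{equation}
ks_0=\sigma_{kj'}=\tau_{kl'},\qquad k=1,2,\dots\label{multiples}
\end{equation}
Hence $(j,l)=(kj',kl')$ for some $k$. We conclude that \emph{if $\sigma_j-\tau_l$ takes both signs on $(0,\pi/2)$, there is a soliton with $\rho=j/l$. Its type is $(j,l)$ if $j$ and $l$ are coprime.}

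The signs will be found near the two ends of the interval. At $\alpha=0$ the trajectory is $(X_0,0)$, where $\ddot X_0=-(1+D)\,\mathrm{sgn}X_0$. The zeros of $X_0$ are simple and lie at the multiples of $T=4/(1+D)$. At $\alpha=\pi/2$ the trajectory is $(0,Y_0)$, where $|Y_0|$ is the $4$-periodic extension of $s(4-s)/2$. Therefore
\begin{equation}
\sigma_k\to kT\quad(\alpha\to0),\qquad\tau_k\to4k\quad(\alpha\to\pi/2).\label{limits}
\end{equation}

We will use the usual oscillation test. If a solution of $\ddot f+k(s)f=0$ has no zero on a compact interval, then
\begin{equation}
\int k\chi^2ds\leq\int\dot\chi^2ds\label{test}
\end{equation}
for all $\chi\in H_0^1$ on that interval. When $f$ is $X$ or $Y$, the absence of zeros also ensures that $r>0$, so the coefficient is continuous.

\subsection{The case $0<D<1$}

Fix $l<j<2l$, and first let $\alpha\to0$. Take $\delta<T/2$ and a test function on $[kT-\delta,kT+\delta]$ with $\chi(kT)\neq0$. We have $k_2\geq(1-D)/r$ and $r\to|X_0|\leq2|s-kT|$. By Fatou's lemma, $\int k_2\chi^2ds\to\infty$, which violates (\ref{test}). Thus, for small $\alpha$, $Y$ has a zero in each of these intervals, $k=1,\dots,l$. Together with (\ref{limits}), this gives
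\[
\tau_l\leq lT+\delta<\sigma_{l+1}\leq\sigma_j .
\]

Now let $\alpha\to\pi/2$. Away from the multiples of $4$, $k_1$ converges uniformly to $(1+2D)/|Y_0|$. On $[0,4]$,
\[
\int\dot Y_0^2\,ds=\int Y_0\,ds<\int\frac{1+2D}{Y_0}\,Y_0^2\,ds .
\]
By density and Hardy's inequality, $\int\dot\chi^2ds<\int(1+2D)Y_0^{-1}\chi^2ds$ also holds for some $\chi$ supported in $[2\delta,4-2\delta]$, if $\delta$ is small. Therefore, for $\alpha$ near $\pi/2$, $X$ has a zero in each of the $l$ intervals $[4k+2\delta,4k+4-2\delta]$, $k=0,\dots,l-1$.

Since $k_1\geq1/r$, the Fatou argument gives another zero of $X$ in each of the $l-1$ intervals $[4k-\delta,4k+\delta]$, $k=1,\dots,l-1$. Hence
\[
\sigma_j\leq\sigma_{2l-1}\leq4l-2\delta<\tau_l .
\]
So $\sigma_j-\tau_l$ changes sign. With the restrictions of Section III E, this proves (iii).

\subsection{The case $D>1$}

We first show that
\begin{equation}
\tau_1\to\infty\quad\text{as }\alpha\to0,\label{escape}
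\end{equation}
so that $\sigma_j<\tau_l$ for any fixed $j$, $l$ and small $\alpha$. Recall that $k_2<0$ where $|X|>h|Y|$, with $h=(D-1)^{-1/2}$. Choose $\delta$ so that $|\dot X_0|\geq3/2$ on the intervals $B_k=[kT-\delta,kT+\delta]$, $k\geq1$. In a bounded range of $s>0$ outside these intervals, $Y/X\to0$ uniformly (near $s=0$ this uses the $C^1$ convergence). There $k_2<0$, and the inequalities $Y>0$, $\dot Y>0$ are preserved. It suffices to show that, for small $\alpha$, they also survive each $B_k$.

Let them hold at $kT-\delta$. Let $s_*$ be the first point of $B_k$ with $|X|=hY$, and put $Y_*=Y(s_*)$. This point exists because $X$ vanishes in $B_k$. Moreover, $Y$ is positive, increasing and convex on $[kT-\delta,s_*]$, and $s_*\to kT$, $Y_*\to0$ as $\alpha\to0$.

We claim that $\dot Y(s_*)>3hY_*$ for small $\alpha$. Otherwise, convexity gives $Y\geq Y_*/2$ on $[s_*-\delta_1,s_*]$, where $\delta_1=\min(\delta/2,1/(6h))$. Then
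\[
3hY_*\geq\dot Y(s_*)\geq\frac{Y_*}2\int_{s_*-\delta_1}^{s_*}(-k_2)\,ds .
\]
The integrand is nonnegative and tends to $(D-1)/|X_0|$. By Fatou's lemma the integral tends to infinity, which is a contradiction.

For small $\alpha$ we have $|\dot X|\geq1$ and $|\dot Y|<1/(3h)$ on $B_k$. For $s>s_*$ in $B_k$, this gives
\[
|X|\geq s-s_*-hY_*,\qquad|Y-Y_*|<\frac{s-s_*}{3h}.
\]
Thus $Y>0$ up to $s_*+3hY_*$, and $|X|>h|Y|$ from that point to the end of $B_k$. On $[s_*,s_*+3hY_*]$ we have $\ddot Y\geq-1$, so $\dot Y$ loses at most $3hY_*$ and stays positive. After that $k_2<0$ again. This proves (\ref{escape}).

Next let $\alpha\to\pi/2$, and consider an interval $[\tau_k,\tau_{k+1}]$ with $0\leq k<l$, where $\tau_0=0$. Put $q(s)=(s-\tau_k)(\tau_{k+1}-s)$. The $C^1$ convergence implies that $|Y|/q\to1/2$ uniformly. By the definition of $K$, for $\alpha$ near $\pi/2$,
\[
k_1\leq\frac{1+2D}{|Y|}<\frac{K(K+1)}{q}.
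\]
The comparison equation $\ddot\chi+K(K+1)\chi/q=0$ has the solution $\chi=(1-y^2)P_K'(y)$. Here $P_K$ is the Legendre polynomial, and $y\in[-1,1]$ is the affine coordinate on the interval. This solution has $K-1$ interior zeros.

By Sturm's theorem, one of them lies strictly between any two zeros of $X$ in $[\tau_k,\tau_{k+1}]$. The Wronskian proof remains valid if $X$ vanishes at an end point, since $X\chi/q$ is bounded. So $X$ has at most $K$ zeros in this closed interval, and at most $Kl$ zeros in $[0,\tau_l]$, including the one at $s=0$. Hence $\sigma_j>\tau_l$ whenever $j\geq Kl$. Together with (\ref{escape}), this gives a soliton of every coprime type with $j\geq Kl$.

Finally, suppose that a soliton of type $(j_0,l_0)$ exists, with the angle $\alpha_0$, and let $j/l>j_0/l_0$. At $\alpha_0$, Eq.~(\ref{multiples}) gives $\sigma_{jl_0}>\sigma_{lj_0}=\tau_{ll_0}$. For small $\alpha$, $\sigma_{jl_0}<\tau_{ll_0}$ by (\ref{escape}). So the ratio $j/l$ occurs as well. Defining $\rho_*$ as the infimum of the ratios that occur, we obtain (iv).

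\section{Stability of the solitons}

A soliton is called \emph{stable} if solutions that start sufficiently close to it in $H^1$ stay, for all times, arbitrarily close to its orbit under the symmetries. Let $\langle\cdot,\cdot\rangle$ be the real $L^2$ product, and set
\[
S=\sqrt2\sech x,\qquad L_\gamma=-\partial_x^2+1-\gamma S^2 .
\]
We use two facts from Ref.~\cite{Weinstein}. The operator $L_1$ is nonnegative, has kernel $S$, and is $H^1$-coercive on $S^\perp$. The operator $L_3$ has kernel $S'$, is nonnegative on $S^\perp$, and is $H^1$-coercive on $\{S,S'\}^\perp$. Note that the condition of orthogonality to $S$ may be dropped from a coercivity estimate if a large multiple of $\langle S,\cdot\rangle^2$ is added to the form.

Stability follows from the standard Lyapunov argument \cite{Weinstein}. Let $\Lambda$ be a conserved functional, invariant under a group of symmetries, which has the soliton as a critical point. Suppose that its quadratic part is coercive on perturbations orthogonal to the orbit of that group. By the implicit function theorem, any field near the orbit can be moved by the group so that its deviation from $\Psi$ is orthogonal in this sense. Then $\Lambda(\psi)-\Lambda(\Psi)$ is bounded above and below by multiples of the squared distance to the orbit, and this distance stays small.

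\subsection{Ferromagnetic soliton}

The soliton (\ref{FM}) is \emph{stable for all $\nu+a>0$}. Its linear stability was shown in Ref.~\cite{Li}. For the nonlinear statement, let $N_F$ be its norm, and take
\[
\Lambda=H+N+\kappa\bigl[(N-N_F)^2+N-M_3\bigr],\qquad N-M_3=2\int(|\phi_{-1}|^2+|\phi_0|^2)\,dx .
\]
With $\phi_{+1}=u+\xi+i\eta$, the quadratic part of $\Lambda$ is
\begin{multline*}
\langle L_3\xi,\xi\rangle+4\kappa\langle u,\xi\rangle^2+\langle L_1\eta,\eta\rangle
+\int\Bigl[|\phi_{-1}'|^2+\bigl(1+2\kappa-(\nu-a)u^2\bigr)|\phi_{-1}|^2\Bigr]dx\\
+2\int\Bigl[|\phi_0'|^2+(1+\kappa-S^2)|\phi_0|^2\Bigr]dx .
\end{multline*}
For large $\kappa$ it is coercive when $\xi\perp S'$ and $\eta\perp S$. These are the conditions of orthogonality to translations and phase shifts.

\subsection{Polar soliton}

The soliton (\ref{polar}) is \emph{stable if and only if $a<1$}. It has $\Psi=S\mathbf e_1$, $N=4$ and $\mathbf M=0$. For $a>0$ it does not minimize $H$ at fixed $N$, and the conservation of the vector $\mathbf M$ is essential. The separate conservation of two norms plays a similar role for two coupled NLS equations \cite{Ohta}. We take
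\[
\Lambda=H+N+\kappa\bigl[(N-4)^2+|\mathbf M|^2\bigr],
\]
which is invariant under all the symmetries. For $\psi=S\mathbf e_1+\xi+i\eta$, with real vectors $\xi$ and $\eta$, we have $\mathbf F=2(S\mathbf e_1+\xi)\times\eta$. The quadratic part of $\Lambda$ is
\begin{multline}
\langle L_3\xi_1,\xi_1\rangle+4\kappa\langle S,\xi_1\rangle^2+\langle L_1\eta_1,\eta_1\rangle\\
+\sum_{k=2,3}\Bigl[\langle L_1\xi_k,\xi_k\rangle+\langle L_{1+2a}\eta_k,\eta_k\rangle+4\kappa\langle S,\eta_k\rangle^2\Bigr].\label{hess}
\end{multline}
For $a\leq0$ we have $L_{1+2a}\geq L_1$. For $0<a<1$ we have $L_{1+2a}=(1-a)L_1+aL_3$. In both cases $L_{1+2a}$ is coercive on $S^\perp$. For large $\kappa$, the form (\ref{hess}) is therefore coercive on perturbations orthogonal to $S'\mathbf e_1$, $iS\mathbf e_1$, $S\mathbf e_2$ and $S\mathbf e_3$. These vectors span the tangent space of the orbit, which proves the stability for $a<1$.

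At $a=1$, Eqs.~(\ref{GP}) have the exact solutions
\[
\phi_0=0,\qquad\phi_{\pm1}=\sech(x\mp2\epsilon t)\,e^{\pm i\epsilon x+i(1-\epsilon^2)t}.
\]
For small $\epsilon$ they start arbitrarily close to the polar soliton and split into two FM solitons (cf.\ Refs.~\cite{Ieda,Doktorov}). The polar soliton is thus unstable.

For $a>1$ we use the standard variational principle \cite{VK,Grillakis}. Let $A$ and $B$ be of the form $-\partial_x^2+1$ plus a smooth, exponentially decaying potential, and let $A\geq0$ have kernel $g$. Then the system $\partial_tf_1=Bf_2$, $\partial_tf_2=-Af_1$ has as many eigenvalues $\lambda>0$ as $B$ has negative directions on $g^\perp$. The largest one satisfies $-\lambda^2=\inf_{f\perp g}\langle Bf,f\rangle/\langle A^{-1}f,f\rangle$.

The components $k=2,3$ of the linearized equations have this form, with $A=L_1$ and $B=L_{1+2a}$. Take $f=S'$. From $L_1(xS)=-2S'$ we get $\langle L_1^{-1}S',S'\rangle=1$. From $L_3S'=0$ we get $\langle L_{1+2a}S',S'\rangle=-2(a-1)\int S^2S'^2dx$, where the integral equals $16/15$. Hence there is a real growth rate with
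\begin{equation}
\lambda^2\geq\tfrac{32}{15}\,(a-1).
\end{equation}
Such an eigenvalue implies orbital instability for semilinear equations of this kind \cite{GSS}.

The loss of stability at $a=1$ was identified in Ref.~\cite{Li} for the two-component polar soliton. That work also reported, from simulations, that this soliton is unstable for $a\leq-1$, and that the other $a$-independent polar species are unstable even for $|a|<1$. The above proof shows that all of them are orbitally stable for every $a<1$. A possible source of the discrepancy is that the component norms monitored in Ref.~\cite{Li} are not rotation invariant. A slow rotation of the spinor changes them by a finite amount without destroying the soliton.

\subsection{Mixed solitons}

For $a\neq0$, no mixed soliton is a ground state. Indeed, on a loop $\dot r$ changes from $2$ to $-2$, while $\ddot r=J^2/r^3-W/r\geq-(1+D)$. The duration of the loop is thus at least $4/(1+D)$, with equality only on the $X$ axis. By Eq.~(\ref{virial}) and scaling, a soliton with norm $N_1$ at $\mu=-1$ has energy $-N^3/(3N_1^2)$ at norm $N$. Among all solitons of a given norm, the least energy therefore belongs to the FM one for $a>0$, and to the polar one for $-1<a<0$.

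The infinitely many solitons with $l=1$, which exist for $a>1$, are linearly unstable. For them we may take $u,v>0$. A perturbation $\phi_0=e^{it}(\xi+i\eta)$ decouples from the others and obeys
\[
\partial_t\xi=A_+\eta,\qquad\partial_t\eta=-A_-\xi,\qquad A_\pm=-\partial_x^2+1-(1+a)n\pm2auv .
\]
Equations (\ref{uv}) give $A_\pm(u\pm v)=0$. Since $u+v>0$, we have $A_+\geq0$. Since $u-v$ has $j-1$ zeros, $A_-$ has $j-1$ negative eigenvalues. The variational principle, with $(f_1,f_2)=(-\eta,\xi)$, yields at least $j-2\geq1$ real unstable eigenvalues.

\section{Conclusion}

We have classified the stationary solitons of the one-dimensional spin-1 condensate by their nodal ratio, without assuming integrability. The FM and polar solitons are the only ones exactly when $\nu=-1$, or $\nu=1$ and $a\leq-1$. In that region every soliton is stable. For all other couplings, except three solvable points, there are infinitely many further nodal types. Their ratios fill the rational numbers in $(1,2)$ for $-1/2<a<1$, $a\neq0$, and the rational numbers in a half-line otherwise. The FM soliton is always stable, and the polar one is stable exactly for $a<1$.

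Through Eqs.~(\ref{uv}), the existence results also apply to two coupled NLS equations with equal frequencies and any $b=(1-a)/(1+a)>-1$ other than $0$, $1$ and $3$. This includes the optical values $b=2/3$ and $b=2$.

Three questions remain open: the exact value of $\rho_*$, the number of solitons of a given type, and the dynamical stability of the mixed solitons not covered in Section V C. States whose components have different chemical potentials were not considered.

\end{document}
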